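\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\HI}{\mathcal{HI}}
\newcommand{\C}{\mathcal C}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cof}{\mathrm{cof}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Haar-$\I$ sets without small hulls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Banakh, G\l\c ab, Jab\l o\'nska and Swaczyna on hulls of Haar-$\I$ sets in non-locally compact Abelian Polish groups. It rests on one elementary lemma, which provides a closed family of continuous maps that have disjoint ranges and include a translate of every map. The diagonal argument and the Borel choice of translations used in the earlier proofs are not needed. The same lemma gives a short proof that the semi-ideal $\HI$ has cofinality continuum, and extends Nagy's Haar-null sets of low complexity from $\mathbb Z^\w$ to all such groups.
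\end{abstract}
\maketitle

\section{Introduction}

In a locally compact Polish group every set of Haar measure zero lies in a null $G_\delta$-set, and every meager set lies in a meager $F_\sigma$-set. Christensen \cite{Ch} and Darji \cite{D} extended these two notions of smallness to arbitrary Abelian Polish groups by introducing Haar-null and Haar-meager sets. Without local compactness, hulls of bounded Borel class no longer exist. This was proved for Haar-null sets by Elekes and Vidny\'anszky \cite{EV}, in answer to a question of Mycielski, and for Haar-meager sets by Dole\v zal and Vlas\'ak \cite{DV}.

Banakh, G\l\c ab, Jab\l o\'nska and Swaczyna \cite{BGJS} showed that both kinds of sets are instances of Haar-$\I$ sets. Their memoir develops this notion in several directions. Our subject is its main theorem on hulls, \cite[Theorem 13.4]{BGJS}. It says that if a semi-ideal $\I$ and pointclasses $\Gamma,\Lambda$ have a certain property $\mathbf{(H)}$, then a non-locally compact Abelian Polish group contains a Haar-$1$ set of class $\Gamma$ with no Haar-$\I$ hull of class $\Lambda$.

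The proofs in \cite{EV}, \cite{DV} and \cite{BGJS} share one plan. A diagonal argument produces a function whose graph has no hull with small sections \cite[Theorem 3.1]{EV}. This graph is then carried into the group by a Borel map $t(K,x,y)$, continuous in $x$, that translates compact sets $K$ apart \cite[Proposition 3.5]{EV}. The construction of $t$ is the most technical step, and \cite{DV} and \cite{BGJS} quote it without proof. Nagy \cite{N} follows the same plan in $\mathbb Z^\w$, where an explicit formula can replace $t$.

We shall make two changes. First, instead of choosing a translation for each parameter, we define a \emph{closed set} $P$ of parameters that contains a translate of each of them. Then no measurability has to be checked and nothing has to be coded. Second, we select points \emph{after} translating, not before. A translate of a witness function is again a witness function, so each candidate hull can be avoided directly, and the diagonal argument disappears.

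The other ingredients are not new. Separating compact sets on a sequence of scales is an idea of Solecki \cite{S}, \cite{S01}. Enlarging them by a fixed compact set, and selecting points by uniformizing a universal set, are taken from \cite{EV}. Placing one point outside each candidate hull is familiar from transfinite constructions such as \cite[Lemma 3.3]{EVN}.

In Section~\ref{s:family} we construct $P$, and in Section~\ref{s:hull} we prove the theorem together with its Borel and coanalytic cases. Sections~\ref{s:class} and \ref{s:cof} contain two further applications, which are not needed for that proof. They concern the Borel class of the examples and the cofinality of $\HI$.

\section{Preliminaries}

Throughout, $X$ is an Abelian Polish group that is not locally compact, $\theta$ is its neutral element, and $\rho$ is a compatible complete invariant metric on $X$. We write $B(A;\e)$ for the open $\e$-neighborhood of a set or point $A$, and $\dist(A,B)=\inf\{\rho(a,b):a\in A,\ b\in B\}$. Since $X$ has no isolated points, it contains a copy of the Cantor cube $2^\w$.

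The \emph{sections} of a set $A\subset Y\times Y'$ are the sets $A_y=\{y':(y,y')\in A\}$. A \emph{uniformization} of $A$ is a set $\phi\subset A$ with $|\phi_y|=1$ whenever $A_y\ne\emptyset$.

A \emph{semi-ideal} is a nonempty family of sets closed under taking subsets. Let $\I$ be a semi-ideal on a compact metrizable space $Z=\bigcup\I$. A set $A\subset X$ is \emph{Haar-$\I$} if some continuous map $h:Z\to X$, called a \emph{witness}, satisfies $h^{-1}(A+x)\in\I$ for all $x\in X$. Every translate of $h$ is then a witness too. If $\I$ consists of the subsets of $2^\w$ with at most one point, we speak of \emph{Haar-$1$} sets. The subsets of Borel Haar-$\I$ sets form the semi-ideal $\HI$.

Let $\lambda$ be the product measure on $2^\w$, and let $\N$ and $\M$ be the $\sigma$-ideals of $\lambda$-null and of meager subsets of $2^\w$. For Borel sets, Haar-$\N$ means Haar-null and Haar-$\M$ means Haar-meager \cite[Theorem 4.3, Proposition 5.1]{BGJS}.

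A \emph{pointclass} $\Gamma$ assigns to each Polish space $Y$ a family $\Gamma(Y)$ of its subsets, containing $\emptyset$ and $Y$, so that $\Gamma$ is closed under finite unions, finite intersections and continuous preimages. The Borel, analytic and coanalytic pointclasses are denoted by $\Delta^1_1$, $\Sigma^1_1$ and $\Pi^1_1$. The semi-ideal $\I$ is \emph{Borel-on-Borel} if $\{y:A_y\in\I\}$ is Borel for every Polish space $Y$ and every Borel set $A\subset Y\times Z$.

The following textbook facts serve to check the hypotheses of the main theorem in concrete cases. Its proof uses none of them.

\begin{theorem}\label{t:facts} Let $Y,Y'$ be Polish spaces and $1\le\alpha<\w_1$.
\begin{enumerate}
\item[\textup{1)}] If $\Gamma$ is $\Sigma^0_\alpha$ or $\Pi^1_1$, then some $U\in\Gamma(2^\w\times Y)$ has all members of $\Gamma(Y)$ among its sections \cite[22.3, 26.1]{K}.
\item[\textup{2)}] If a Borel map $Y\to Y'$ is injective on a Borel set, then the image of this set is Borel \cite[15.2]{K}.
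\item[\textup{3)}] If $\I$ is a Borel-on-Borel $\sigma$-ideal on $Z$, then every Borel subset of $Y\times Z$ whose nonempty sections are not in $\I$ has a Borel uniformization \cite[18.6]{K}.
\item[\textup{4)}] Every coanalytic subset of $Y\times Y'$ has a coanalytic uniformization \cite[36.14]{K}.
\item[\textup{5)}] Let $\I$ be $\M$ or $\N$, and $A\subset Y\times 2^\w$. The set $\{y:A_y\notin\I\}$ is Borel if $A$ is Borel, and coanalytic if $A$ is coanalytic \cite[16.1, 17.25, 29.22, 29.26]{K}.
\end{enumerate}
\end{theorem}

\section{A closed family of maps with disjoint ranges}\label{s:family}

Fix a nonempty compact metrizable space $Z$ and a compact set $C\subset X$ containing $\theta$. Let $\C(Z,X)$ be the space of continuous maps $Z\to X$, and put
$$W=\C(Z,X)\times 2^\w.$$
Let $d$ be the maximum of the sup-metric on the first factor and a compatible metric on the second. Then $(W,d)$ is complete and separable. For $w=(h,u)\in W$ and $x\in X$ put
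$$w+x=(h+x,u)\qquad\mbox{and}\qquad K_w=h(Z)-C.$$
The map $w\mapsto w+x$ is an isometry that moves each point by $\rho(x,\theta)$. The set $K_w$ is compact, $K_{w+x}=K_w+x$, and each point of $K_v$ is within $d(v,w)$ of $K_w$.

\begin{lemma}\label{l:P} There exists a closed set $P\subset W$ such that
\begin{enumerate}
\item[\textup{1)}] every $w\in W$ has a translate $w+s$ in $P$;
\item[\textup{2)}] for every $\e>0$ there is $\delta>0$ such that any $v,w\in P$ with $\dist(K_v,K_w)<\delta$ satisfy $d(v,w)<\e$. In particular, the family $(K_w)_{w\in P}$ is disjoint.
\end{enumerate}
\end{lemma}

\begin{proof} As $X$ is not locally compact, no ball $B(\theta;\e)$ is totally bounded. If it cannot be covered by finitely many $2\delta$-balls, then it is not contained in $B(K;\delta)$ for any compact set $K$. So we can choose positive numbers $\e_n$, $n\in\w$, such that $\e_{n+1}\le\e_n/2$ and
$$B(\theta;\e_n)\not\subset B(K;9\e_{n+1})\quad\mbox{for every compact }K\subset X.$$

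Let $\{w_i\}_{i\in\w}$ be dense in $W$. For each $n$, by induction on $i$, choose a point $x_{n,i}\in B(\theta;\e_n)$ outside the $9\e_{n+1}$-neighborhood of the compact set $\bigcup_{j<i}(K_{w_j}+x_{n,j}-K_{w_i})$. The set $P_n=\{w_i+x_{n,i}:i\in\w\}$ then satisfies
\begin{equation}\label{eq:apart}
\dist(K_p,K_q)\ge 9\e_{n+1}\quad\mbox{for all distinct }p,q\in P_n.
\end{equation}
We show that the closed set
$$P=\{w\in W: d(w,P_n)\le 3\e_{n+1}\mbox{ for all }n\in\w\}$$
has both properties.
\smallskip

1. Given $w\in W$, start with $s_0=\theta$. Having defined $s_n$, find $i$ such that $d(w+s_n,w_i)<\e_{n+1}$ and put $s_{n+1}=s_n+x_{n,i}$. Then $d(w+s_{n+1},P_n)<\e_{n+1}$. The sequence $(s_n)$ converges to a point $s$ with $\rho(s,s_{n+1})\le\sum_{m>n}\e_m\le2\e_{n+1}$ for all $n$. Hence $w+s\in P$.
\smallskip

2. Let $v,w\in P$ and $\dist(K_v,K_w)<\e_{n+1}$. Take $p,q\in P_n$ with $d(v,p)<4\e_{n+1}$ and $d(w,q)<4\e_{n+1}$. Then $\dist(K_p,K_q)<9\e_{n+1}$, so $p=q$ by \eqref{eq:apart}. Thus $d(v,w)<8\e_{n+1}$, which suffices because $\e_n\to0$.
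\end{proof}

Let $\pr:W\times X\to X$ be the projection, and consider the closed set
$$F=\{(h,u,x)\in P\times X:x\in h(Z)\}.$$

\begin{corollary}\label{c:select} The map $\pr$ is injective on $F$. If $\phi\subset F$ and $|\phi_w|\le1$ for all $w\in W$, then $\pr(\phi)$ meets each translate of $C$ in at most one point.
\end{corollary}

\begin{proof} If $(v,a),(w,b)\in F$ and $a,b\in C+x$, then $x\in K_v\cap K_w$ and therefore $v=w$. This gives the second assertion, and the case $a=b=x$ gives the first.
\end{proof}

\section{Borel hulls of Haar-$\I$ sets}\label{s:hull}

The next definition is \cite[Definition 13.3]{BGJS}, except that we do not require $Z$ to be zero-dimensional and keep only the instances of $\mathbf{(H2)}$ and $\mathbf{(H4)}$ that we use.

\begin{definition} Let $\I$ be a semi-ideal on a compact metrizable space $Z=\bigcup\I$, and let $\Gamma,\Lambda$ be pointclasses. The triple $(\I,\Gamma,\Lambda)$ has \emph{property} $\mathbf{(H)}$ if:
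\begin{itemize}
\item[\bf(H1)] $A\in\I$ implies $Z\setminus A\notin\I$;
\item[\bf(H2)] some $U\in\Gamma(2^\w\times X)$ has all the sets $X\setminus H$, $H\in\Lambda(X)$, among its sections;
\item[\bf(H3)] $\{y:A_y\notin\I\}\in\Gamma(Y)$ for every Polish space $Y$ and every $A\in\Gamma(Y\times Z)$;
\item[\bf(H4)] a set $A\in\Gamma(W\times X)$ has a uniformization in $\Gamma(W\times X)$ provided that $h^{-1}(A_{(h,u)})\notin\I$ for each nonempty section $A_{(h,u)}$;
\item[\bf(H5)] Borel injections between Polish spaces map sets in $\Gamma$ to sets in $\Gamma$.
\end{itemize}
\end{definition}

\begin{theorem}[Banakh, G\l\c ab, Jab\l o\'nska, Swaczyna]\label{t:main} If $(\I,\Gamma,\Lambda)$ has property $\mathbf{(H)}$, then there exists a Haar-$1$ set $E\in\Gamma(X)$ that is contained in no Haar-$\I$ set $H\in\Lambda(X)$. If $X$ contains a topological copy of $Z$, then $E$ can be chosen to be Haar-$\I$ as well.
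\end{theorem}

\begin{proof} By $\mathbf{(H1)}$, $Z\ne\emptyset$. Take a compact set $C\subset X$ that contains $\theta$, a copy of $2^\w$, and a copy of $Z$ if $X$ has one. Let $P$ and $F$ be as in Section~\ref{s:family}, let $U$ be given by $\mathbf{(H2)}$, and put
$$A=\{(h,u,x)\in F:\ x\in U_u\mbox{ and }h^{-1}(U_u)\notin\I\}.$$
Each of the three conditions defines a set in $\Gamma$. For the closed set $F$, apply $\mathbf{(H5)}$ to its inclusion into $W\times X$. The condition $x\in U_u$ defines a continuous preimage of $U$. For the last condition, apply $\mathbf{(H3)}$ to the set $\{(h,u,z)\in W\times Z:(u,h(z))\in U\}$, which is also a continuous preimage of $U$. Hence $A\in\Gamma(W\times X)$.

If $(h,u)\in P$ and $h^{-1}(U_u)\notin\I$, then $A_{(h,u)}$ is the nonempty set $h(Z)\cap U_u$, whose preimage under $h$ is $h^{-1}(U_u)$. All other sections of $A$ are empty. So $\mathbf{(H4)}$ yields a uniformization $\phi\in\Gamma(W\times X)$ of $A$. Put
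$$E=\pr(\phi).$$
Since $\phi\in\Gamma(F)$ and $\pr$ is injective on $F$, we have $E\in\Gamma(X)$ by $\mathbf{(H5)}$. By Corollary~\ref{c:select}, each translate of $E$ meets $C$ in at most one point. Thus $E$ is Haar-$1$, and it is Haar-$\I$ if $C$ contains a copy of $Z=\bigcup\I$.

Finally, let $H\in\Lambda(X)$ be a Haar-$\I$ set with witness $h$, and find $u\in2^\w$ with $U_u=X\setminus H$. By Lemma~\ref{l:P}(1), after replacing $h$ by a translate we may assume that $(h,u)\in P$. As $h^{-1}(H)\in\I$, condition $\mathbf{(H1)}$ gives $h^{-1}(U_u)\notin\I$. Therefore $\phi_{(h,u)}$ consists of a point of $U_u$, and this point belongs to $E\setminus H$.
\end{proof}

For completeness we derive the two concrete cases, \cite[Theorems 13.11 and 13.13]{BGJS}, checking property $\mathbf{(H)}$ as is done there.

\begin{corollary}\label{c:Borel} Let $\I$ be a Borel-on-Borel $\sigma$-ideal on a compact metrizable space $Z=\bigcup\I\notin\I$, for instance $\M$ or $\N$, and let $1\le\alpha<\w_1$. Then $(\I,\Delta^1_1,\Pi^0_\alpha)$ has property $\mathbf{(H)}$. Hence some Borel Haar-$1$ subset of $X$ has no Haar-$\I$ hull of class $\Pi^0_\alpha$.
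\end{corollary}

\begin{proof} The assumptions on $\I$ give $\mathbf{(H1)}$ and $\mathbf{(H3)}$, and Theorem~\ref{t:facts}(1,2) gives $\mathbf{(H2)}$ and $\mathbf{(H5)}$. Let $A$ be as in $\mathbf{(H4)}$, and define $\xi:W\times Z\to W\times X$ by $\xi(h,u,z)=(h,u,h(z))$. The section of $\xi^{-1}(A)$ at $w$ is empty if $A_w$ is empty, and is not in $\I$ otherwise. By Theorem~\ref{t:facts}(3), $\xi^{-1}(A)$ has a Borel uniformization $\psi$. The continuous map $\xi$ preserves the $W$-coordinate, so it is injective on $\psi$, and $\xi(\psi)$ is a Borel uniformization of $A$.
\end{proof}

\begin{corollary} If $\I$ is $\M$ or $\N$, then $(\I,\Pi^1_1,\Sigma^1_1)$ has property $\mathbf{(H)}$. Hence some coanalytic Haar-$1$ subset of $X$ has no analytic Haar-$\I$ hull.
\end{corollary}

\begin{proof} Condition $\mathbf{(H1)}$ is clear, and $\mathbf{(H2)}$, $\mathbf{(H3)}$, $\mathbf{(H4)}$ follow from items (1), (5), (4) of Theorem~\ref{t:facts}, respectively. If $f:Y\to Y'$ is a Borel injection and $A\subset Y$ is coanalytic, then $f(A)=f(Y)\setminus f(Y\setminus A)$ is a Borel set minus an analytic set. This proves $\mathbf{(H5)}$.
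\end{proof}

\section{The Borel class of the examples}\label{s:class}

The set $F$ sits in $X$ without any loss of complexity.

\begin{lemma}\label{l:closed} The map $\pr|F:F\to X$ is a closed topological embedding.
\end{lemma}

\begin{proof} This map is continuous and injective. If $(w_k,x_k)\in F$ and $(x_k)$ converges, then $x_k\in K_{w_k}$, so $(w_k)$ is Cauchy by Lemma~\ref{l:P}(2). Hence $(w_k,x_k)$ converges in $F$, which shows that the map is closed.
\end{proof}

Nagy \cite{N} proved the next theorem for $X=\mathbb Z^\w$ and left the case of other Abelian groups open. Like him, we use a theorem of Holick\'y \cite{H}, in the form given in \cite[Corollary 4.2]{N}. Let $Y$ be a Polish space, and let $\mu_y$, $y\in Y$, be Borel probability measures on $X$ such that $y\mapsto\mu_y(V)$ is lower semicontinuous for each open $V\subset X$. Holick\'y's theorem says that for $\alpha\ge2$ and $S\in\Sigma^0_\alpha(Y\times X)$, the set $\{(y,x)\in S:\mu_y(S_y)>0\}$ has a uniformization that is a difference of two $\Pi^0_\alpha$-sets.

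\begin{theorem} For $2\le\alpha<\w_1$, the group $X$ contains a Haar-$1$ set that is a difference of two $\Pi^0_\alpha$-sets and has no Haar-null hull of class $\Pi^0_\alpha$.
\end{theorem}

\begin{proof} Follow the proof of Theorem~\ref{t:main} for $(\N,\Delta^1_1,\Pi^0_\alpha)$, with $U$ of class $\Sigma^0_\alpha$. Let $\mu_{(h,u)}$ be the image of $\lambda$ under $h$. By Fatou's lemma, $w\mapsto\mu_w(V)$ is lower semicontinuous for open $V$. The set $S=\{(h,u,x)\in F:x\in U_u\}$ is $\Sigma^0_\alpha$, and $A=\{(w,x)\in S:\mu_w(S_w)>0\}$. So we can take $\phi$ to be a difference of two $\Pi^0_\alpha$-sets. By Lemma~\ref{l:closed}, $E=\pr(\phi)$ is such a difference as well.
\end{proof}

\section{The cofinality of the semi-ideals $\HI$}\label{s:cof}

A subset of $X$ is \emph{thick} if it contains a translate of every compact set. To compute the cofinality of the ideals of Haar-null and Haar-meager sets, Elekes and Po\'or \cite{EP} built, by a long construction with labeled trees, closed Haar-null sets with the two properties below. They allow any non-locally compact Polish group with a two-sided invariant metric. In the Abelian case such sets can be read off from $P$.

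In this section $Z=2^\w$ and $C$ is a copy of $2^\w$ containing $\theta$.

\begin{lemma}\label{l:EP} The sets $E_z=\{h(z):(h,u)\in P\}$, $z\in2^\w$, are closed and Haar-$1$. Moreover,
\begin{enumerate}
\item[\textup{1)}] $\bigcup_{z\in Q}E_z$ is thick for every uncountable compact set $Q\subset2^\w$;
\item[\textup{2)}] $\{z:E_z\subset B\}$ is coanalytic for every Borel set $B\subset X$.
\end{enumerate}
\end{lemma}

\begin{proof} For the first assertion, apply Lemma~\ref{l:closed} and Corollary~\ref{c:select} to the closed set $\{(h,u,x)\in F:x=h(z)\}$.

1. Let $K\subset X$ be compact and nonempty. Retracting $2^\w$ onto a Cantor subset of $Q$ and mapping that subset onto $K$, we get $h\in\C(2^\w,X)$ with $h(Q)=K$. By Lemma~\ref{l:P}(1), some pair $(h+s,u)$ lies in $P$, and then $K+s\subset\bigcup_{z\in Q}E_z$.

2. The complement of this set is the projection of the Borel set $\{(h,u,z)\in P\times2^\w:h(z)\notin B\}$.
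\end{proof}

In \cite[Theorem 14.4]{BGJS} the following equality is deduced from the construction in \cite{EP}, under the extra assumption that $\I$ contains all closed $\lambda$-null sets. The counting argument in the first half of the proof is that of \cite{EP}.

\begin{theorem} If $\I$ is a semi-ideal with $\bigcup\I=2^\w\notin\I$, then the least size $\cof(\HI)$ of a cofinal subfamily of $(\HI,\subset)$ equals $\mathfrak c$.
\end{theorem}

\begin{proof} There are only $\mathfrak c$ Borel sets, so it suffices to prove $|\mathcal B|\ge\mathfrak c$ for every cofinal family $\mathcal B$ of Borel Haar-$\I$ sets. No $B\in\mathcal B$ is thick, since $2^\w\notin\I$. By Lemma~\ref{l:EP}, the set $T_B=\{z:E_z\subset B\}$ is coanalytic and has no uncountable compact subset. Every coanalytic set is a union of $\w_1$ Borel sets, and every uncountable Borel set contains a Cantor set \cite[25.16, 13.6]{K}. Hence $|T_B|\le\w_1$. The sets $T_B$ cover $2^\w$ because each $E_z$ belongs to $\HI$. Thus $\mathfrak c\le|\mathcal B|\cdot\w_1$.

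It remains to exclude that $\mathcal B=\{B_n\}_{n\in\w}$. In that case take distinct points $u_n\in2^\w$ and, by Lemma~\ref{l:P}(1), witnesses $h_n$ for $B_n$ with $(h_n,u_n)\in P$. Pick $e_n\in h_n(2^\w)\setminus B_n$. The countable set $\{e_n\}_{n\in\w}$ is Haar-$1$ by Corollary~\ref{c:select}, so it belongs to $\HI$. It lies in no $B_n$, which contradicts cofinality.
\end{proof}

\end{document}
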